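# Bruhat cells and the strata of a reductive group

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over an algebraically closed field $\mathbf k$ of any characteristic. Let $\mathcal B$ be its flag variety and $W$ its Weyl group, with simple reflections $S$ and length function $\ell$. Write $\mathrm{pos}(B,B')\in W$ for the relative position of two Borel subgroups. For $w\in W$ and $g\in G$ put
$$Y_w(g)=\{B\in\mathcal B;\ \mathrm{pos}(B,gBg^{-1})=w\},\qquad G_w=\{g\in G;\ Y_w(g)\ne\emptyset\}.$$
The conjugacy class $\gamma$ of $g$ meets the Bruhat cell $BwB$ exactly when $g\in G_w$, and then $\dim(\gamma\cap BwB)=\dim Y_w(g)+\dim\gamma-\dim\mathcal B$. If $w$ has minimal length in its conjugacy class $C$, then $G_w$ depends only on $C$ and is denoted by $G_C$.

In [L5], Lusztig partitions $G$ into strata $G_E$, indexed by a partially ordered set $\mathcal S_2(W)\subset\mathrm{Irr}\,W$ which is independent of $\mathbf k$. He also defines a surjection $\Phi$ (written ${}'\Phi$ there) from the conjugacy classes of $W$ to $\mathcal S_2(W)$. We recall the order and $\Phi$ in 4.1. His Theorem 5.2 states that the classes of *smallest dimension* in $G_C$ make up the stratum $G_{\Phi(C)}$. For exceptional groups this is checked by computer. For classical groups the proof is postponed, and I know of no published one.

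In this paper we determine *all* the classes which meet *any* Bruhat cell, together with the dimension of each intersection.

**0.2.** For each conjugacy class $C$ of $W$, choose an element $w_C\in C$ of minimal length which is good in the sense of Geck and Michel (see 2.1). Let $f_{w,C}\in\mathbf N[q-1]$ be the class polynomials of the Hecke algebra, so that $T_w\equiv\sum_Cf_{w,C}T_{w_C}$ modulo commutators.

Let $J\subset S$ be the support of $w_C$. Let $E^J_C\in\mathcal S_2(W_J)$ be the image of the $W_J$-class of $w_C$ under the map $\Phi$ of $W_J$. For $E\in\mathcal S_2(W)$ put
$$\delta(C,E)=\max\{\ell(w_C)+n_E-n_{E'};\ E'\in\mathcal S_2(W_J),\ E'\ge E^J_C,\ E'\text{ occurs in }E|_{W_J}\}.$$
Here $n_E$ is the least $i$ such that $E$ occurs in the $i$-th symmetric power of the reflection representation. We set $\max\emptyset=\dim\emptyset=\deg0=-\infty$.

**Theorem 0.3.** (a) *For every conjugacy class $C$ of $W$ we have $G_C=\bigsqcup_{E\ge\Phi(C)}G_E$.*

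(b) *For every $w\in W$ the set $G_w$ is open in $G$. It is the union of the strata $G_E$ such that $E\ge\Phi(C)$ for some $C$ with $f_{w,C}\ne0$.*

(c) *For every $w\in W$ and $g\in G_E$ we have*
$$\dim Y_w(g)=\max_C\,\big(\deg f_{w,C}+\delta(C,E)\big).$$

Part (a) contains [L5, Theorem 5.2] in all types. It also follows that *two conjugacy classes lie in the same stratum if and only if they meet the same Bruhat cells* (4.3). For general $w$ there need not be a least stratum in $G_w$ (5.2).

In §6 we prove the corresponding results for disconnected groups. This establishes the partition announced in [L5, 6.1] and identifies it with the one defined in [L6].

**0.4.** The problem of describing $G_w$ was studied by Ellers and Gordeev, who treated generalized Coxeter elements and the groups $GL_n$, $SL_n$ [EG1, EG2]. For involutions and spherical classes see [CLT, C1]. Lusztig proved that $G_C$ contains a least unipotent class [L1, L3], and he found non-unipotent classes of the same dimension in $G_C$ for elliptic $C$ [L2, L4]. The description of strata by loop groups conjectured in [L5, 6.4] is a different question, settled by Chua [Ch].

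The arguments in §§1–3 are case-free. They show that $G_w$ is an open union of strata and that $\dim Y_w(g)$ depends only on the label of the stratum of $g$, not on $\mathbf k$. This reduces everything to unipotent elements in a suitable characteristic. There we quote Lusztig's theorem [L3, 1.3], whose proof is case by case.

Several ingredients have precedents. The smoothness in 2.2 is a form of the transversality results of [Se, HL, Ma], and its use of good elements follows [L1, §5]. Springer actions on varieties like those in 2.3 were studied over the unipotent variety by Trinh [Tr]. Variation of eigenvalues was combined with Springer theory for character varieties by Mellit [Me]. The role of class polynomials in (c) is modelled on [H2].

**0.5.** *Notation.* Cohomology and representations have coefficients in $\bar{\mathbf Q}_l$, with $l$ invertible in $\mathbf k$. Tate twists are omitted. For projective $X$, $H_i(X)$ is the dual of $H^i(X)$. The complex $IC(\bar\gamma,\mathcal L)$ is normalized to be $\mathcal L$ in degree $0$ on $\gamma$. We use freely that representations of Weyl groups are self-dual, and that a nonzero effective cycle on $\mathcal B$ has nonzero homology class.

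## 1. Springer representations

**1.1.** Both $Y_w(g)$ and the stratum of $g$ depend only on the image of $g$ in the adjoint group, so we assume from now on that $G$ is adjoint. Fix a pinning, with Borel subgroup $B_0=TU$, and an automorphism $\sigma$ preserving it. Put $D=G\sigma\subset\mathrm{Aut}(G)$. Theorem 0.3 only needs $\sigma=1$, and in that case this section is standard.

A *class* is a $G$-conjugacy class in $D$. We write $g\cdot B$ for the action on $\mathcal B$, and define $Y_w(g)$ and $D_w$ as in 0.1. Put
$$\Gamma=W^\sigma,\quad T'=\{t\sigma(t)^{-1};t\in T\},\quad A=T/T',\quad N=\dim G-\dim A.$$
Let $V=\bar{\mathbf Q}_l\otimes\mathrm{Hom}(T,\mathbf G_m)$. Chern classes give a $W$-equivariant surjection $\mathrm{Sym}\,V\to H^*(\mathcal B)$. The group $\Gamma$ is the Weyl group of the reductive group $(G^\sigma)^0$, see [St, §8]. Its reflection representation is $V_\sigma=V/(1-\sigma)V$.

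We use the following facts from [Sp, II.1, II.10.15]; see also [L6, 1.16].

(a) *For $g\in D$ the fixed point set $\mathcal B_g$ is nonempty and of pure dimension, say $d_g$. The class of $g$ has dimension $N-2d_g$.*

**1.2.** Let $\tilde D=\{(g,B)\in D\times\mathcal B;\ g\cdot B=B\}$, with projection $\pi:\tilde D\to D$. Define $a:\tilde D\to A$ by $a(g,h\cdot B_0)=tT'$ if $h^{-1}gh\in tU\sigma$. For $t\in A$ put
$$\tilde D(t)=a^{-1}(t),\qquad D(t)=\pi(\tilde D(t)),\qquad \mathcal B_g(t)=\{B\in\mathcal B_g;\ a(g,B)=t\}.$$
The variety $\tilde D(t)$ is smooth and irreducible of dimension $N$.

Let $B,B'\in\mathcal B_g$ and $y=\mathrm{pos}(B,B')$. Then $y\in\Gamma$. Conjugating $(B,B')$ to $(B_0,y\cdot B_0)$, we find that $a(g,B')=y^{-1}a(g,B)$. Thus $a$ maps $\mathcal B_g$ into one $\Gamma$-orbit, and each $\mathcal B_g(t)$ is open and closed in $\mathcal B_g$.

The same conjugation describes the part of $\tilde D(t)\times_D\tilde D(t)$ where $\mathrm{pos}(B,B')=y$. It is nonempty exactly when $y$ lies in the stabilizer $\Gamma_t$. It is then a bundle over the $G$-orbit of $(B_0,y\cdot B_0)$ with fibre $T'(U\cap yUy^{-1})$. Hence:

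(a) *$\tilde D(t)\times_D\tilde D(t)$ has exactly $|\Gamma_t|$ irreducible components, all of dimension $N$.*

By 1.1(a), the inverse image in this variety of any class in $D(t)$ has dimension $N$. So $D(t)$ is a finite union of classes.

**1.3.** The map $\pi$ is small, and over a dense open set it is a principal $\Gamma$-covering [L6, 1.2]. For general $t$ we have $\tilde D(t)=G\times^T(t\sigma)$, where $t$ is viewed as a coset of $T'$. The element $y\in\Gamma$ maps $\tilde D(t)$ to $\tilde D(yt)$, covering its usual action on $G/T$.

The image of $(\pi,a):\tilde D\to D\times A$ is finite over $D$, so $R(\pi,a)_*\bar{\mathbf Q}_l$ is an intersection cohomology complex on it. Its $\Gamma$-equivariant structure over a dense open set therefore extends uniquely. Let $K(t)$ be the direct image of $\bar{\mathbf Q}_l$ under $\tilde D(t)\to D$. We obtain compatible isomorphisms $y:K(t)\to K(yt)$, and the Springer action of $\Gamma$ on $R\pi_*\bar{\mathbf Q}_l$. For $g\in D(t)$ this gives
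$$H^i(\mathcal B_g)=\mathrm{Ind}_{\Gamma_t}^\Gamma H^i(\mathcal B_g(t)).\tag{a}$$

(b) *The maps $H^*(\mathcal B)\to H^*(\tilde D(t))$ intertwine the action of $y$ on $H^*(\mathcal B)$ with $y:H^*(\tilde D(t))\to H^*(\tilde D(yt))$. Their kernel does not depend on $t$.*

Choose a splitting $T\cong T'\times A$. Then $\tilde D$ is a bundle of affine spaces over $G\times^{B_0}T\sigma\cong(G\times^{B_0}T'\sigma)\times A$. So the $\Gamma$-equivariant sheaves $R^ia_*\bar{\mathbf Q}_l$ are constant, with stalks $H^i(\tilde D(t))$. This gives the second assertion. It also reduces the first to general $t$, where it follows from the description above.

Let $R$ be the quotient of $H^*(\mathcal B)$ by this kernel. It is a graded $\Gamma$-module.

(c) *Every $E\in\mathrm{Irr}\,\Gamma$ occurs in $R$, and first does so in degree $2n_E$.*

Indeed, the line bundles attached to the characters $\chi-\sigma\chi$ are trivial on $G\times^{B_0}T'\sigma$, so $R$ is a quotient of $\mathrm{Sym}\,V_\sigma$. The flag variety of $(G^\sigma)^0$ maps to $\mathcal B_\sigma(1)\subset\tilde D(1)$, so $R$ maps onto the coinvariant algebra of $\Gamma$.

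**1.4.** By 1.2(a), the map $\tilde D(t)\to D(t)$ is semismall, $K(t)[N]$ is a semisimple perverse sheaf, and $\dim\mathrm{End}\,K(t)=|\Gamma_t|$. By 1.3(c), the algebra $\bar{\mathbf Q}_l[\Gamma_t]$ acts faithfully on $R\subset H^*(D,K(t))$. It is therefore equal to $\mathrm{End}\,K(t)$, and
$$K(t)=\bigoplus_{\rho\in\mathrm{Irr}\,\Gamma_t}\rho\otimes IC(\bar\gamma_\rho,\mathcal L_\rho)[\dim\gamma_\rho-N].\tag{a}$$
Here the $(\gamma_\rho,\mathcal L_\rho)$ are distinct pairs, each consisting of a class and an irreducible local system on it.

Let $g\in D(t)$ have class $\gamma$, and put $d=d_g$. By the support condition for $IC$, only those $\rho$ with $\gamma_\rho=\gamma$ occur in $H^{2d}(\mathcal B_g(t))$. By (a), such a $\rho$ does not occur in $H^i(\tilde D(t))$ for $i<2d$. With 1.3(a),(c) we get:

(b) *If $E\in\mathrm{Irr}\,\Gamma$ occurs in $H^{2d}(\mathcal B_g)$, then $E|_{\Gamma_t}$ contains some $\rho$ with $\gamma_\rho=\gamma$, and $n_E\ge d$.*

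Let $E_g\subset H_{2d}(\mathcal B)$ be the span of the classes of the irreducible components of $\mathcal B_g$. This is a nonzero $\Gamma$-module, isomorphic to the image of $R^{2d}\to H^{2d}(\mathcal B_g)$.

(c) *$E_g$ is irreducible and $n_{E_g}=d_g$.*

If $\gamma_\rho=\gamma$, the multiplicity of $\rho$ in $H^{2d}(\tilde D(t))$ is $\dim H^0(\gamma,\mathcal L_\rho)$. The sum of these multiplicities is at most $1$. By (b), every irreducible constituent of $E_g$ contributes to this sum. So $E_g$ is irreducible. It occurs in $R^{2d}$, so (b) gives $n_{E_g}=d$.

For $\sigma=1$, the stratum $G_E$ is $\{g;E_g\cong E\}$, by [L5, 2.2].

## 2. Good elements with full support

**2.1.** Write $\underline w$ for the lift of $w$ to the braid monoid, and $w_J$ for the longest element of $W_J$. For a $\sigma$-stable subset $J\subset S$, call $w\in W_J$ *$J$-good* if $\underline w_J$ is a left divisor of $\underline w\,\sigma(\underline w)\cdots\sigma^{e-1}(\underline w)$ for some $e\ge1$.

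By [GM, GKP, H1], every $\sigma$-conjugacy class $C$ of $W$ contains a *good* element $w_C$ of minimal length; a case-free proof is in [HN]. This means that, for some $e$ with $\sigma^e=1$, the product above equals $\underline w_{J_1}^2\cdots\underline w_{J_m}^2$ with $J_1\supset\dots\supset J_m$. Comparing the letters on both sides, we see that $J_1$ is $\sigma$-stable and that $w_C$ is $J_1$-good.

In the rest of this section $w$ is $S$-good. Put
$$\mathfrak Y_w=\{(g,B)\in D\times\mathcal B;\ B\in Y_w(g)\}=G\times^{B_0}(B_0wB_0\sigma).$$

**2.2.** (a) *The projection $\mathfrak Y_w\to D$ is smooth of relative dimension $\ell(w)$. In particular $D_w$ is open.*

The variety $\mathfrak Y_w$ is smooth of dimension $\dim D+\ell(w)$. So we must show that the differential at each point $(g,B)$ is surjective. The points $(hgbh^{-1},h\cdot B)$ with $h\in G$, $b\in B$ lie in $\mathfrak Y_w$. Hence the image of the differential, translated to $\mathfrak g=\mathrm{Lie}\,G$, contains
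$$\mathfrak m=\mathrm{Lie}\,B+(\mathrm{Ad}(g)^{-1}-1)\mathfrak g.$$
Any subspace containing the second summand is $\mathrm{Ad}(g)$-stable. Thus the set $\Omega=\{B'\in\mathcal B;\ \mathrm{Lie}\,B'\subset\mathfrak m\}$ contains $B,g\cdot B,\dots,g^e\cdot B$. The successive relative positions in this sequence are $w,\sigma(w),\dots,\sigma^{e-1}(w)$.

If $B''$ lies on a minimal gallery from $B'$ to $B'''$, the three groups share a maximal torus, and every root of $B''$ is a root of $B'$ or of $B'''$. So $\Omega$ contains every minimal gallery between two of its points.

We can therefore refine our sequence to a gallery in $\Omega$ and apply braid moves to it without leaving $\Omega$. As $w$ is $S$-good, we reach a gallery whose type begins with a reduced word for $w_S$. Hence $\Omega$ contains two opposite Borel subgroups, and $\mathfrak m=\mathfrak g$.

**2.3.** Put
$$Z_w=\mathfrak Y_w\times_D\tilde D=\{(g,B,B');\ B\in Y_w(g),\ B'\in\mathcal B_g\}.$$
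Define $f:Z_w\to A$ by $f(g,B,B')=a(g,B')$. By 2.2, the fibre $Z_w(t)=\mathfrak Y_w\times_D\tilde D(t)$ is smooth. Let $I_w(t)$ be the kernel of the map $\mathrm{Sym}\,V\to H^*(Z_w(t))$ given by the projection to $B'$.

**Proposition.** *The ideal $I_w(t)$ depends neither on $t$ nor on the field $\mathbf k$ (of characteristic $\ne l$).*

*Proof.* The pinning gives models of all our varieties over $\Lambda=\mathbf Z[1/l]$. We claim:

(a) *The sheaves $R^if_!\bar{\mathbf Q}_l$ are lisse on $A_\Lambda$.*

Assume this for the moment. Cup product with $\xi\in\mathrm{Sym}^jV$ defines morphisms $R^if_!\bar{\mathbf Q}_l\to R^{i+2j}f_!\bar{\mathbf Q}_l$. By Poincaré duality on $Z_w(t)$, we have $\xi\in I_w(t)$ if and only if all these morphisms vanish at the geometric point $t$. Since $A_\Lambda$ is connected, this holds at every geometric point or at none. The proposition follows.

To prove (a), say that a scheme $X$ over $A_\Lambda$ has property (L) if all the direct images with compact support of $\bar{\mathbf Q}_l$ are lisse on $A_\Lambda$. If two among $X$, a closed subscheme and its complement have (L), so does the third. Property (L) passes from $X$ to bundles of affine spaces and to $\mathbf P^1$-bundles over $X$. Hence it also passes to torsors over $X$ under a split torus.

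For $x,y,v\in W$ let $X_{x,y,v}$ be the scheme of triples $(B',B,B'')$ with
$$\mathrm{pos}(B',B)=x,\qquad\mathrm{pos}(B',B'')=y,\qquad\mathrm{pos}(B,B'')=v.$$
We check by induction on $\ell(v)$ that $X_{x,y,v}\times A$ has (L). For $v=1$, the scheme $X_{x,y,1}$ is empty or is a bundle of affine spaces over $\mathcal B$. Now let $v=sv'>v'$ with $s\in S$. Let $B_1$ be the unique point with $\mathrm{pos}(B,B_1)=s$ and $\mathrm{pos}(B_1,B'')=v'$.

If $xs>x$, replacing $B$ by $B_1$ gives $X_{x,y,v}\cong X_{xs,y,v'}$. If $xs<x$, the closed part where $\mathrm{pos}(B',B_1)=xs$ is an $\mathbf A^1$-bundle over $X_{xs,y,v'}$. Its complement is a $\mathbf P^1$-bundle over $X_{x,y,v'}$ with two disjoint sections removed. This completes the induction.

Finally, stratify $Z_w$ by $x=\mathrm{pos}(B',B)$. The map $(g,B,B')\mapsto(B',B,g\cdot B)$ makes the stratum a torsor over $X_{x,\sigma(x),w}$ under the group scheme $B\cap B'$, acting by $g\mapsto gb$. Dividing by the unipotent radical of $B\cap B'$ gives a $T$-torsor. The map $f$ factors through this $T$-torsor and is equivariant for $T\to A$. So the stratum is a bundle of affine spaces over a $T'$-torsor over $X_{x,\sigma(x),w}\times A$. Every stratum therefore has (L), and so does $Z_w$. ∎

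Put $M_w=\mathrm{Sym}\,V/I_w(t)$. The isomorphisms $y:K(t)\to K(yt)$, pulled back to $\mathfrak Y_w$, together with 1.3(b), give $yI_w(t)=I_w(yt)$. By the proposition, $M_w$ is therefore a $\Gamma$-module which is independent of $\mathbf k$. For every $t$ it is a $\Gamma_t$-submodule of $H^*(Z_w(t))$.

**Proposition 2.4.** *For $g\in D$ the following are equivalent:*

(i) *$g\in D_w$;*

(ii) *the map $\mathrm{Sym}\,V\to H^*(\mathcal B_g)$ factors through $M_w$;*

(iii) *$E_g$ occurs in $M_w$;*

(iv) *some irreducible constituent of $H^{2d_g}(\mathcal B_g)$ occurs in $M_w$.*

*Proof.* If $B\in Y_w(g)$, then $B'\mapsto(g,B,B')$ embeds $\mathcal B_g(t)$ in $Z_w(t)$ for every $t$. As $I_w(t)$ is independent of $t$, (i) implies (ii). Clearly (ii) implies (iii) and (iii) implies (iv).

Suppose that $g\notin D_w$. Let $\gamma$ be its class, and choose $t$ with $g\in D(t)$. Since $D_w$ is open, it does not meet $\bar\gamma$. Let $E$ be a constituent of $H^{2d_g}(\mathcal B_g)$. By 1.4(b), $E|_{\Gamma_t}$ contains a $\rho$ such that the $\rho$-isotypic part of $K(t)$ is supported on $\bar\gamma$. The pullback of this part to $\mathfrak Y_w$ is zero. By proper base change, $\rho$ does not occur in $H^*(Z_w(t))$. Hence $E$ does not occur in $M_w$, and (iv) fails. ∎

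## 3. Arbitrary elements of $W$

**3.1.** In 3.1–3.3, $w$ is $J$-good. Let $P_0\supset B_0$ be the parabolic subgroup of type $J$. Put $\mathcal P=G/P_0$ and $\Gamma_J=W_J^\sigma$. Let $G^J$ be the adjoint group of the reductive quotient of $P_0$. A superscript $J$ marks objects attached to $D^J=G^J\sigma$. In particular §2 provides an open set $D^J_w$ and a $\Gamma_J$-module $M^J_w$.

Let $g\in D$ and let $\mathcal P_g$ be its fixed point set in $\mathcal P$. For $P\in\mathcal P_g$, $g$ induces an element $g_P\in D^J$, defined up to conjugacy. The fibre of the projection $p:\mathcal B_g\to\mathcal P_g$ at $P$ is $\mathcal B^J_{g_P}$.

By 1.2, the $g_P$ lie in finitely many sets $D^J(t')$, hence in finitely many classes $c$. This partitions $\mathcal P_g$ into locally closed pieces $\mathcal P_{g,c}$. For $x\in c$ we have
$$\dim\mathcal P_{g,c}\le d_g-d_x.\tag{a}$$
The set $\mathcal P_g^w=\{P\in\mathcal P_g;\ g_P\in D^J_w\}$ is open in $\mathcal P_g$. Since $w\in W_J$, the variety $Y_w(g)$ maps to $\mathcal P_g$, with fibres $Y^J_w(g_P)$. By 2.2,
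$$\dim Y_w(g)=\ell(w)+\dim\mathcal P^w_g.\tag{b}$$

We also need the usual compatibility of Springer actions.

(c) *$\Gamma_J$ acts on $Rp_*\bar{\mathbf Q}_l$. This action induces the Springer action on each stalk $H^*(\mathcal B^J_{g_P})$, and the restriction of the $\Gamma$-action on $H^*(\mathcal B_g)$.*

To see this, let $g$ vary and consider $\tilde D\to G\times^{P_0}P_0\sigma$. After pullback to $G\times P_0\sigma$, this is the base change of $\tilde D^J\to D^J$ along a smooth map. So it is small and generically a principal $\Gamma_J$-covering, which defines the action. Both compatibilities are equalities between endomorphisms of intersection cohomology complexes, and they hold over a dense open set.

**Proposition 3.2.** *Let $\mathcal X$ be the set of $E'\in\mathrm{Irr}\,\Gamma_J$ which occur both in $E_g|_{\Gamma_J}$ and in $M^J_w$. Then*
$$\dim Y_w(g)=\max\{\ell(w)+d_g-n_{E'};\ E'\in\mathcal X\}.$$
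*In particular $g\in D_w$ if and only if $\mathcal X\ne\emptyset$. In that case the maximum is attained at $E'=E_x$ for some $x\in D^J_w$.*

*Proof.* Put $d=d_g$, and let $E'\in\mathcal X$. Then $E'$ occurs in $H^{2d}(\mathcal B_g)$. By 3.1(c) it occurs in $H^i_c(\mathcal P_{g,c},R^jp_*\bar{\mathbf Q}_l)$ for some class $c$ and some $i,j$ with $i+j=2d$.

Take $x\in c$. We have $j\le2d_x$, and $i\le2(d-d_x)$ by 3.1(a). Both must be equalities. Thus $E'$ occurs in $H^{2d_x}(\mathcal B^J_x)$, and $\dim\mathcal P_{g,c}=d-d_x$. By 2.4 we have $x\in D^J_w$, and by 1.4(b) we have $n_{E'}\ge d_x$. Therefore
$$\dim\mathcal P_g^w\ge d-n_{E'}.$$

Conversely, suppose that $\mathcal P^w_g$ is nonempty, of dimension $m$. Choose an irreducible subset $Q\subset\mathcal P^w_g$ of dimension $m$ which is open in $\mathcal P_g$ and lies in a single piece $\mathcal P_{g,c}$. Take $x\in c$, so that $x\in D^J_w$.

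The set $p^{-1}(Q)$ is open in $\mathcal B_g$, so it has pure dimension $d$. Hence $m=d-d_x$. Moreover any irreducible component $Y$ of $\mathcal B_g$ which meets $p^{-1}(Q)$ maps onto $\bar Q$.

Let $h\in H^2(\mathcal B)$ be the pullback of a very ample class on $\mathcal P$. Then $m$ general hyperplane sections cut $\bar Q$ in a finite nonempty subset of $Q$. So $h^m\cap[Y]$ is the class of a nonzero effective cycle of dimension $d_x$ lying in fibres of $p$ over $Q$. It is therefore a nonzero element of $\iota_*(E_x)$, where $\iota:\mathcal B^J=P_0/B_0\to\mathcal B$ is the inclusion.

Both $\iota_*$ and cap product with $h^m$ commute with $W_J$. As $E_x$ is irreducible, it occurs in $E_g|_{\Gamma_J}$. It also occurs in $M^J_w$, by 2.4. Thus $E_x\in\mathcal X$ and $m=d-n_{E_x}$. Now apply 3.1(b). ∎

**Proposition 3.3.** *The set $D_w$ is open.*

*Proof.* Let $L\supset T$ be the Levi subgroup of $P_0$. Let $\lambda:\mathbf G_m\to T$ be the sum of the fundamental coweights indexed by $S-J$. It commutes with $L\sigma$.

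The set $F=D-D_w$ is constructible and stable under conjugation. Suppose that $g\in D_w\cap\bar F$. After conjugation we may assume that $g\in P_0\sigma$ and that its image $x\in D^J$ lies in $D^J_w$. The element
$$g_0=\lim_{z\to0}\lambda(z)g\lambda(z)^{-1}$$
lies in $L\sigma\cap\bar F$ and has the same image $x$.

Choose a smooth connected curve $X$ and a morphism $X\to D$ which sends one point to $g_0$ and all the others into $F$. Among the irreducible components of $X\times_D\tilde D$ which dominate $X$, take one of largest dimension, say $e+1$. It is flat over $X$, so all its fibres have the same class $\zeta\ne0$ in $H_{2e}(\mathcal B)$.

Let $g'\in F$ be the image of a general point of $X$. Then $d_{g'}=e$ and $\zeta\in E_{g'}$. Put $E=E_{g'}$. Since $g'\notin D_w$, Proposition 3.2 gives:

(a) *$E|_{\Gamma_J}$ and $M^J_w$ have no common constituent.*

Choose $\xi$ in the $E$-isotypic part of $\mathrm{Sym}^eV$ with $\langle\xi,\zeta\rangle\ne0$. The class $\zeta$ is also represented by a cycle on $\mathcal B_{g_0}$, a projective variety on which $\mathbf G_m$ acts through $\lambda$. Replace this cycle by its limit under $\lambda(z)$ as $z\to0$. We obtain:

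(b) *There is a closed irreducible $\mathbf G_m$-stable subvariety $Y\subset\mathcal B_{g_0}$ of dimension $e$ with $\langle\xi,[Y]\rangle\ne0$.*

Using equivariant Chern classes, view $\xi$ in $H^*_{\mathbf G_m}(\mathcal B_{g_0})$. This is a module over $H^*_{\mathbf G_m}(\mathrm{pt})=\bar{\mathbf Q}_l[\hbar]$. The fixed set of $\lambda$ in $\mathcal B$ is the disjoint union of the orbits $Ly\cdot B_0\cong\mathcal B^J$, with $y$ minimal in $W_Jy$. So its fixed set in $\mathcal B_{g_0}$ is a disjoint union of copies of $\mathcal B^J_x$, indexed by those $y$ which lie in $\Gamma$.

The restriction of $\xi$ to the copy indexed by $y$ is $\theta(y\xi)$, where
$$\theta:\mathrm{Sym}\,V\to H^*(\mathcal B^J_x)[\hbar],\qquad\theta(\chi)=c_1(\chi)+\langle\chi,\lambda\rangle\hbar\quad(\chi\in V).$$
The algebra homomorphism $\theta$ is $\Gamma_J$-equivariant. By 2.4(ii) it factors through $M^J_w[\hbar]$. By (a) it kills the $E$-isotypic part of $\mathrm{Sym}\,V$, which contains every $y\xi$.

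So $\xi$ vanishes on the fixed set. By the localization theorem it is killed by a power of $\hbar$. But equivariant integration over $Y$ is an $\hbar$-linear map $H^*_{\mathbf G_m}(\mathcal B_{g_0})\to\bar{\mathbf Q}_l[\hbar]$ which sends $\xi$ to $\langle\xi,[Y]\rangle$. This contradicts (b). ∎

**3.4.** Now let $w\in W$ be arbitrary. Consider the Hecke algebra, with $T_s^2=(q-1)T_s+q$, modulo the span of the elements $hh'-h'\sigma(h)$. In this quotient
$$T_w\equiv\sum_Cf_{w,C}T_{w_C},\qquad f_{w,C}\in\mathbf N[q-1],$$
where $C$ runs over the $\sigma$-conjugacy classes. Moreover $T_w\equiv T_{w_C}$ if $w$ has minimal length in $C$. See [GP, 8.2], [GKP] and [HN]. We claim that
$$\dim Y_w(g)=\max_C\,\big(\deg f_{w,C}+\dim Y_{w_C}(g)\big).\tag{a}$$

Both sides are constructible functions on the model of $D$ over $\mathbf Z$. So we may assume that $g\in D(\mathbf F_q)$. As in [L3, 1.2], $|Y_w(g)(\mathbf F_q)|$ is the trace of $T_wg$ on the functions on $\mathcal B(\mathbf F_q)$, and $gT_y=T_{\sigma(y)}g$. Hence
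$$|Y_w(g)(\mathbf F_q)|=\sum_Cf_{w,C}(q)\,|Y_{w_C}(g)(\mathbf F_q)|.$$
The same holds for all powers of $q$. The nonzero $f_{w,C}$ have positive leading coefficients, so (a) follows from the Lang–Weil estimates.

Combining (a) with 3.2, 3.3 and 1.4(c), we obtain the following result. To compare two fields, take $l$ invertible in both and use 2.3.

**Theorem 3.5.** *For every $w\in W$ the set $D_w$ is open in $D$. The number $\dim Y_w(g)\in\mathbf N\cup\{-\infty\}$ is a function of $w$ and of the isomorphism class of $E_g$. This function is the same for all $\mathbf k$.*

## 4. Proof of Theorem 0.3

**4.1.** In this section $\sigma=1$. Let $r$ be a prime or $0$. The map $u\mapsto E_u$ identifies the unipotent classes of the group of the same type in characteristic $r$ with a subset $\mathcal S^r\subset\mathcal S_2(W)$. We have $\mathcal S^0\subset\mathcal S^r$ [L5, 2.5]. Let $\le_r$ be the closure order on $\mathcal S^r$. We use Lusztig's theorem [L3, 1.3(a)]:

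(a) *In characteristic $r$, one of the unipotent classes contained in $G_C$ lies in the closure of each of them.*

Let $\Phi^r(C)\in\mathcal S^r$ be the label of that class.

Assume that $W$ is irreducible. Put $\Pi=\{0\}$ in types $A_n$ and $E_6$, $\Pi=\{3\}$ in type $G_2$, $\Pi=\{2,3\}$ in type $E_8$, and $\Pi=\{2\}$ otherwise. Then $\mathcal S_2(W)=\bigcup_{r\in\Pi}\mathcal S^r$. The order $\le$ of [L5, 2.6] is generated by the orders $\le_r$ with $r\in\Pi$.

By [L5, 4.1] there is at most one prime $r$ with $\Phi^r(C)\notin\mathcal S^0$. If there is one, then $\Phi(C)=\Phi^r(C)$ for that prime. Otherwise $\Phi(C)=\Phi^r(C)$ for all primes $r$.

For reducible $W$, the order and $\Phi$ are defined factor by factor. In all cases $E<E'$ implies $n_E>n_{E'}$.

**4.2.** To prove 0.3(a) we may assume that $W$ is irreducible. By 3.5 we have $G_C=\bigsqcup_{E\in\Sigma_C}G_E$ for a subset $\Sigma_C\subset\mathcal S_2(W)$. All strata are nonempty [L5, 2.4], so $\Sigma_C$ is the same in all characteristics.

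Since $G_C$ is open, it contains every class whose closure meets it. With 4.1(a) this gives, for every $r$,
$$\Sigma_C\cap\mathcal S^r=\{E\in\mathcal S^r;\ E\ge_r\Phi^r(C)\}.\tag{a}$$

Suppose that $\Pi=\{r\}$. Then $\Sigma_C=\{E;E\ge\Phi^r(C)\}$, and it remains to see that $\Phi^r(C)=\Phi(C)$. If $r$ is prime, this holds by definition. If $r=0$, all the sets $\mathcal S^{r'}$ coincide. Each $\Phi^{r'}(C)$ is then the unique element of $\Sigma_C$ with $n_E$ maximal, so they all agree.

In type $E_8$ write $\Pi=\{r,r'\}$ with $\Phi(C)=\Phi^r(C)$ and $\Phi^{r'}(C)\in\mathcal S^0$. By (a), $\Sigma_C$ contains $\Phi(C)$ and is closed upwards for both $\le_r$ and $\le_{r'}$. So it contains every $E\ge\Phi(C)$. On the other hand $\Phi^{r'}(C)\in\Sigma_C\cap\mathcal S^r$, so $\Phi^{r'}(C)\ge_r\Phi(C)$. By (a) again, every element of $\Sigma_C$ is $\ge\Phi(C)$. This proves 0.3(a).

Part (b) follows from 0.3(a), 3.4(a) and 3.5.

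For (c), apply 0.3(a) to $G^J$. It shows that the $E_x$ with $x\in G^J_{w_C}$ are exactly the $E'\in\mathcal S_2(W_J)$ with $E'\ge E^J_C$. They all occur in $M^J_{w_C}$, by 2.4. So 3.2 gives $\dim Y_{w_C}(g)=\delta(C,E_g)$, and (c) follows from 3.4(a). ∎

**Corollary 4.3.** (a) *The union of the classes of smallest dimension in $G_C$ is $G_{\Phi(C)}$.*

(b) *We have $E_g\le E_{g'}$ if and only if every Bruhat cell which meets the class of $g$ also meets the class of $g'$.*

(c) *The set $\bigcup_{E'\ge E}G_{E'}$ is open, and the set $\bigcup_{E'\le E}G_{E'}$ is closed.*

Part (a) holds because the classes in $G_E$ have dimension $2\dim\mathcal B-2n_E$. In (b), one direction is 0.3(b). For the other, take $C$ with $\Phi(C)=E_g$ and use 0.3(a). In (c), the first set is $G_C$ for any $C\in\Phi^{-1}(E)$, and the complement of the second is a union of sets of this form.

Part (c) refines Carnovale's theorem [C2] that strata are locally closed.

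## 5. Examples

**5.1.** Let $G=GL_n$, and let $w$ have minimal length among the permutations of cycle type $\mu$. Let $\gamma$ be a class whose invariant factors have degrees $\lambda_1\ge\lambda_2\ge\cdots$. By [L5, 3.2, 4.3] and Theorem 0.3, $\gamma$ meets $BwB$ if and only if $\lambda$ dominates $\mu$ (compare [EG2]). Here $E^J_C$ is the unit representation. So when the intersection is nonempty, its dimension is $\ell(w)+\frac12\dim\gamma$.

The criterion is explicit in the other types too. The labels $E_g$ and the map $\Phi$ are described in [L5, §§2–4], and the closure orders in [Sp].

**5.2.** Neither 0.3(a) nor 4.3(a) extends to all $w$. Let $W$ have type $C_3$, with simple reflections $1,2,3$ satisfying $1212=2121$, $232=323$ and $13=31$. Take the element $w=2123121$, of length $7$. Modulo commutators we have
$$T_w\equiv T_{1212}T_1T_2T_3=(q-1)^2T_{12123}+q(q-1)(T_{1213}+T_{2123})+q^2T_{213}.$$
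We also have
$$T_{1213}\equiv(q-1)T_{123}+qT_{23},\qquad T_{2123}\equiv(q-1)T_{123}+qT_{12},\qquad T_{213}\equiv T_{123}.$$
So $f_{w,C}\ne0$ exactly for the classes of the minimal length elements $123$, $12123$, $12$ and $23$.

By [L5, 4.3], $\Phi$ sends these to the unipotent classes of $Sp_6$ of Jordan types $(6)$, $(4,2)$, $(4,1,1)$ and $(3,3)$. Their dimensions are $18,16,14,14$. Thus $G_w$ has two minimal strata, and its classes of smallest dimension make up both of them. In the terminology of [KW], the reduced braid $\underline w$ is not nice.

## 6. Disconnected groups

**6.1.** Let $\sigma$ be arbitrary again, and put $D_E=\{g\in D;\ E_g\cong E\}$.

(a) *$E_g$ is the representation attached to $g$ in [L6, 1.9]. Hence the nonempty sets $D_E$ are the strata defined there.*

If $g$ is unipotent, then $g\in D(1)$ and $\Gamma_1=\Gamma$. The proof of 1.4(c) shows that $E_g$ corresponds to the constant local system on the class of $g$. This is the definition in [L6].

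In general let $g=g_sg_u$ be the Jordan decomposition, and let $H=Z_G(g_s)^0$, with Weyl group $W_H$. The $H$-orbit of a point of $\mathcal B_g$ is a copy $\mathcal B'$ of the flag variety of $H$. The set $\mathcal B'_{g_u}$ is open and closed in $\mathcal B_g$.

The map $H_*(\mathcal B')\to H_*(\mathcal B)$ is equivariant for the embedding $W_H\to W$ of [L6, 1.6], because its transpose is induced by restriction of characters. It maps the representation $E'$ attached to the action of $g_u$ on $H$ nontrivially into $E_g$. As $n_{E'}=d_g=n_{E_g}$, we see that $E_g$ is the truncated induction of $E'$. This proves (a).

By [L6, 1.15], the set $\mathcal S=\{E_g;\ g\in D\}\subset\mathrm{Irr}\,\Gamma$ is independent of $\mathbf k$.

**6.2.** From now on $G$ is simple and $\sigma$ has order $r\in\{2,3\}$, as in [L5, 6.1]. In characteristic $r$, $D(1)$ is the set of unipotent elements of $D$.

(a) *In characteristic $r$, the map $u\mapsto E_u$ is a bijection from the set of unipotent classes in $D$ to $\mathcal S$.*

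Injectivity follows from 1.4(b). For surjectivity, let $E\in\mathcal S$. Write $E=E_g$ with $g\in D(\bar{\mathbf Q})$ and $g_s$ of finite order [L6, 1.10].

We first arrange that the order of $g_s$ is a power of $r$. By [K, §8.6], $Z_G(g_s)^0$ is conjugate to a Levi subgroup of $Z_G(s)^0$, where $s\in T^\sigma\sigma$ corresponds to a node of the twisted affine Dynkin diagram. The order of $s$ is $r$ times the label of the node. Induction of unipotent classes corresponds to truncated induction [LS, §3], so we may assume that $g_s=s$.

The labels are powers of $r$, except at the middle nodes of $E_6^{(2)}$ and $D_4^{(3)}$. In these two cases $E$ is a truncated induction from $A_2A_2\subset F_4$ or from $A_1A_1\subset G_2$. By [L5, 1.5(i), 2.5], it is then the Springer representation of a unipotent element $v\in G^\sigma$. So we may replace $g$ by $\sigma v$.

Now $g\in D(t)$, where the order of $t\in A$ is a power of $r$. Let $\mathfrak o$ be the local ring, at a prime above $r$, of a sufficiently large number field. Let $X\subset D_{\mathfrak o}$ be the closure of the class $\gamma$ of $g$. It contains the section $g_s$. So its special fibre is nonempty, $G$-stable and of dimension $\dim\gamma$.

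Since $\pi$ is proper and $t$ reduces to $1$, this special fibre lies in $D(1)$. It therefore contains a unipotent class $\gamma'$ with $\dim\gamma'=\dim\gamma$. Choose a point of $X$ over a discrete valuation ring, with generic point $g'\in\gamma$ and special point $u\in\gamma'$. Then $d_{g'}=d_u$. An irreducible component of $\mathcal B_{g'}$ specializes to a cycle on $\mathcal B_u$ with the same nonzero class in $H_*(\mathcal B)$. By 1.4(c) we get $E_u=E_{g'}=E$, which proves (a).

Order $\mathcal S$ by the closure order on these unipotent classes. For a $\sigma$-conjugacy class $C$ put $D_C=D_{w_C}$. By [L3, 1.3(a),(c)], in characteristic $r$ the set $D_C$ contains a least unipotent class, and every unipotent class arises in this way. This defines a surjection $C\mapsto\Phi(C)\in\mathcal S$.

**Theorem 6.3.** *Over any algebraically closed field we have $D_C=\bigsqcup_{E\ge\Phi(C)}D_E$. In particular, the union of the classes of smallest dimension in $D_C$ is the stratum $D_{\Phi(C)}$.*

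*Proof.* By 3.5, $D_C$ is a union of strata whose set of labels is independent of $\mathbf k$. By 6.2(a), we may compute this set on unipotent classes in characteristic $r$. There $D_C$ is open and has least unipotent class $\Phi(C)$. So it contains exactly those unipotent classes whose closure contains $\Phi(C)$. The last assertion follows from 1.1(a) and 1.4(c). ∎

Consequently the sets defined in [L5, 6.1] form a partition of $D$, and it is the partition of [L6]. Its indexing set and the dimensions of its classes are independent of $\mathbf k$. In characteristic $r$ each piece contains exactly one unipotent class.
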